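# There is a P-measure in the Silver model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Silver model contains a P-measure, answering a question of Borodulin-Nadzieja, Cancino-Manríquez and Morawski. The same holds after adding any number of Silver reals side by side. For Silver forcing over finite alphabets of unbounded size the answer is reversed: the resulting models contain no P-measure, no medial limit and no nowhere dense ultrafilter, and their continuum can be arbitrarily large.

## 1. Introduction

A *measure* is a finitely additive probability on $\mathcal P(\omega)$ that vanishes on finite sets. Countably additive probabilities on Polish spaces will be called *Borel probabilities*. We identify $\mathcal P(\omega)$ with $2^\omega$.

- A measure $\mu$ is a *P-measure* if for all $A_0\supseteq A_1\supseteq\cdots$ there is $Z$ with $Z\subseteq^*A_k$ for every $k$ and $\mu(Z)=\inf_k\mu(A_k)$. The two-valued P-measures are the P-points.
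- A *medial limit* is a measure that is universally measurable as a function on $2^\omega$. This is the definition in [La].
- An ultrafilter is *nowhere dense* [Ba] if for every $\varphi:\omega\to2^\omega$ it contains $\varphi^{-1}[N]$ for some nowhere dense set $N$.

### Previous results

Mekler [Mek] showed that Shelah's model without P-points has no P-measures. Chodounský and Guzmán [CG] showed that there are no P-points in the Silver model, or after a large countable support product of Silver forcing; see also [CGV]. Borodulin-Nadzieja and Sobota [BS] found a P-measure in the random model and noted that the case of the Silver model was unknown. This became Problem 0.2 of [BCM]:

> Is there a P-measure in the Silver model?

The partial results in [BCM] are negative. After forcing with the $\omega$-th power of Silver forcing, no ground model rapid filter extends to a P-measure. After iterating that power $\omega_2$ times, there is no P-measure of countable Maharam type. The same paper obtains a P-measure without P-points in a different, specially built model.

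Shelah [Sh] constructed a model of $\mathfrak c=\aleph_2$ without nowhere dense ultrafilters. Cancino-Manríquez and Zapletal [CZ] obtained such models with arbitrarily large continuum. Both constructions use forcings that take filters as parameters. Silver-type forcing was known to eliminate two smaller classes, the P-points and the Laver ultrafilters [HÖ].

Medial limits exist under CH, by results of Mokobodzki and Christensen (see [Mey]). Larson [La] showed that there are none under the filter dichotomy, which holds in the Miller model.

### Results

Let $b:\omega\to\omega\setminus\{0,1\}$. The forcing $\mathbb S_b$ consists of the partial functions $s$ on $\omega$ with coinfinite domain and $s(k)<b(k)$, ordered by reverse inclusion. The numbers outside $\operatorname{dom}s$ are the *free positions* of $s$. Silver forcing is the case $b\equiv2$.

A *$b$-extension* is a generic extension of a model of CH by one of the following forcings:

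- **(P)** the countable support product of $\kappa\ge\omega_2$ copies of $\mathbb S_b$;
- **(I)** the countable support iteration of length $\omega_2$ of the power $\mathbb S_b^J$, where $J$ is a fixed nonempty finite or countable set.

The Silver model is case (I) with $b\equiv2$ and $|J|=1$. In case (P) the continuum becomes $\kappa^{\aleph_0}$.

**Theorem 1.** *If $b$ is bounded, every $b$-extension contains a P-measure that is also a medial limit. In particular, there is a P-measure in the Silver model.*

**Theorem 2.** *If $b$ is unbounded, every $b$-extension satisfies:*

$(*)$ *For every measure $\mu$ there is $\varphi:\omega\to2^\omega$ such that $\mu(\varphi^{-1}[N])=0$ for all nowhere dense $N\subseteq2^\omega$.*

*Consequently it contains no P-measure, no medial limit and no nowhere dense ultrafilter.*

Thus a $b$-extension contains a P-measure exactly when $b$ is bounded.

Theorem 1 solves the problem above for all three versions of the Silver model discussed in [BCM]. Theorem 2 extends the nowhere dense ultrafilter theorems of [Sh] and [CZ] from ultrafilters to all measures. To my knowledge, it also gives the first proofs of the following:

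- The absence of P-measures is consistent with $\mathfrak c>\aleph_2$.
- The absence of medial limits is consistent with $\mathfrak c>\aleph_2$.
- Nowhere dense ultrafilters can be eliminated by iterating a single Borel poset.

### Method and credit

The starting point is Zapletal's fusion game [Z]. Each round has finitely many moves, the coordinates of a product are interleaved, and the outcome is a rectangle, or *block*. In [Z] this yields both rectangular Ramsey theorems and the covering of new meager sets by old ones. We use both aspects. For $\mathbb S_b$ the strategies are explicit, so no large cardinals are needed.

For Theorem 1, the game reads names on a product space, and a rectangle theorem turns sets of positive measure into conditions. This shows that the whole of Mokobodzki's CH construction of a medial limit survives the forcing. Assigning Borel probabilities to conditions is the theme of Larson and Zapletal [LZ], who show that a broad class of iterations preserves universal measurability. The new point in Theorem 1 is the P-measure.

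For Theorem 2, we follow Shelah's scheme of combining a generic function $\varphi$ with the covering of nowhere dense sets. Chodounský and Guzmán use a free position to control a parity on a later interval. We replace parity by a product in a group of homeomorphisms that can compress any proper clopen set into any nonempty one.

We use some standard facts about (P) and (I) over a model of CH (see [BJ]). Both forcings are proper and $\aleph_2$-c.c. In (I), CH holds in $V[G_\alpha]$ for $\alpha<\omega_2$, and no new reals appear at stages of uncountable cofinality. Borel sets and continuous maps from $V$ are reinterpreted in extensions through their codes.

## 2. The fusion game

In this section $\mathbb P$ is either a countable support product of any nonzero number of copies of $\mathbb S_b$, or the iteration (I). Let $\Xi$ be its set of coordinates, and let $x_\xi$ be the generic real at $\xi\in\Xi$. For the iteration, $\Xi=\omega_2\times J$, and $p(\alpha,j)$ is a $\mathbb P_\alpha$-name that the trivial condition forces to be in $\mathbb S_b$.

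A *pattern* is a partial function $r$ from $\Xi\times\omega$ to $\omega$ with countable domain such that, for each $\xi$, infinitely many pairs $(\xi,i)$ lie outside $\operatorname{dom}r$. For a condition $p$, define $p*r\le p$ as follows. For each $(\xi,i)\in\operatorname{dom}r$, fill the $i$-th free position $k$ of $p(\xi)$, counting from $0$, with the value $r(\xi,i)\bmod b(k)$. In the iteration this operation is performed on names.

**Observation 2.1.** *If $q'\le q$ and $D\subseteq\Xi\times\omega$ is finite, there are $q''\le q'$ and $\sigma:D\to\omega$ with $q''\le q*\sigma$. Moreover, $q''$ forces that $\sigma(\xi,i)$ is the value of $x_\xi$ at the $i$-th free position of $q(\xi)$.*

*Proof.* Let $q''\le q'$ decide these finitely many values. Since $b\ge2$, a condition can force a value of $x_\xi$ only by containing it in its $\xi$-th coordinate. In the iteration, with $\xi=(\alpha,j)$, this containment is forced by $q''\restriction\alpha$. ∎

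Consider the following game below a condition $p$. At the start of round $n$ we name a nonempty finite set $E_n\subseteq\Xi$ and an integer $L_n\ge2$, and put $D_n=E_n\times n$. Then, for each $\sigma\in L_n^{D_n}$ in turn, we offer a condition and the opponent replies with an extension $u_{n,\sigma}$ of it.

**Lemma 2.2.** *Suppose that $b$ is bounded by $L$, or that $\mathbb P$ is a product. We have a strategy in which the sets $E_n$ increase, $L_n=L$ in the bounded case, and every play produces a condition $q\le p$ such that for all $n$:*

(a) *$q*\sigma\le u_{n,\sigma}$ for every $\sigma\in L_n^{D_n}$;*

(b) *$\{q*\sigma:\sigma\in L_n^{D_n}\}$ is predense below $q$.*

*Proof.* Write $p''\le_{E,n}p'$ if $p''(\xi)\supseteq p'(\xi)$ for all $\xi$, and the two have the same first $n$ free positions whenever $\xi\in E$. In the iteration we require the trivial condition to force this. The relation is transitive, and it implies $p''*\sigma\le p'*\sigma$ for all $\sigma:E\times n\to\omega$.

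We first check the usual amalgamation step (compare [BL]):
$$\text{if }\sigma:E\times n\to\omega\text{ and }u\le p'*\sigma,\text{ there is }p''\le_{E,n}p'\text{ with }p''*\sigma\le u.\tag{1}$$
In a product, obtain $p''$ from $u$ by erasing, for each $\xi\in E$, the values at the first $n$ free positions of $p'(\xi)$. In the iteration, let $p''(\alpha,j)$ be given by this rule if $u\restriction\alpha\in G_\alpha$, and let it equal $p'(\alpha,j)$ otherwise. Then $p''\le_{E,n}p'$, and induction on $\alpha$ gives $(p''*\sigma)\restriction\alpha\le u\restriction\alpha$.

Now start with $p_0=p$. At the start of round $n$ we have a condition $p_n$. In the bounded case put $L_n=L$. Otherwise $\mathbb P$ is a product, and we let $L_n$ bound $b$ on the first $n$ free positions of each $p_n(\xi)$ with $\xi\in E_n$.

For each $\sigma\in L_n^{D_n}$, offer $p'*\sigma$, where $p'$ is the current condition, and absorb the reply using (1). The round ends with a condition $p_{n+1}\le_{E_n,n}p_n$. By bookkeeping, choose the increasing sets $E_n$ so that their union contains the supports of all the $p_n$.

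Put $q(\xi)=\bigcup_np_n(\xi)$. Every coordinate keeps infinitely many free positions, so $q$ is a condition. Also $q\le_{E_n,n}p'$ for every condition $p'$ that was current during round $n$. This gives (a). Observation 2.1 and the choice of $L_n$ give (b). ∎

**Lemma 2.3.** *For any $b$, every nowhere dense subset of $2^\omega$ in a $b$-extension is contained in a closed nowhere dense set coded in $V$.*

*Proof.* Following [Z], say that a forcing has property $\Phi$ if it is proper and every meager set in the extension is covered by a meager set coded in the ground model.

Products of $\mathbb S_b$ have $\Phi$, by the argument of [Z]. For properness, play inside a countable elementary submodel, and let the opponent reply in round $n$ from the $n$-th dense open set of that model. The resulting $q$ is a master condition.

For covering, let $\dot N_i$ $(i<\omega)$ be names for closed nowhere dense sets. Devote one round to each pair $(i,t)\in\omega\times2^{<\omega}$. In that round the opponent builds strings $t\subseteq t_1\subseteq t_2\subseteq\cdots$ so that the $h$-th reply forces $[t_h]\cap\dot N_i=\emptyset$. If $t'$ is the last string of the round, then $q\Vdash[t']\cap\dot N_i=\emptyset$ by (a) and (b). So, for each $i$, the set
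$$\bigcup\{[t']:q\Vdash[t']\cap\dot N_i=\emptyset\}$$
is dense and open, as required.

Property $\Phi$ is preserved by countable support iterations [BJ, Theorem 6.3.22]. Hence both (P) and (I) have it.

Now let $N$ be nowhere dense in the extension. Choose $0=m_0<m_1<\cdots$ and functions $v_n:[m_n,m_{n+1})\to2$ such that
$$N\subseteq N^*=\{z\in2^\omega:\forall n\ v_n\not\subseteq z\}.$$
The set $N^*$ is nonempty, closed and nowhere dense. By $\Phi$ and the Baire category theorem, there are a closed nowhere dense $F$ coded in $V$, a number $n$, and $t\in2^{m_n}$ with $\emptyset\ne N^*\cap[t]\subseteq F$. Then
$$N^*\subseteq\{z:t\cup(z\restriction[m_n,\infty))\in F\}.$$
The set on the right is closed, nowhere dense and coded in $V$. ∎

## 3. A rectangle theorem

Let $A$ be a nonempty finite or countable set, and let $L\ge2$. A *block* in $L^{A\times\omega}$ is a set $[r]=\{y:r\subseteq y\}$, where $r$ is a partial function from $A\times\omega$ to $L$ that is undefined at infinitely many points of each $\{\xi\}\times\omega$. Thus a block is a rectangle whose sides are Silver cubes. Let $\lambda$ be the uniform product probability on $L^{A\times\omega}$.

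The next lemma is well known for a single coordinate. The general case follows by interleaving the coordinates.

**Lemma 3.1.** *Every closed $K\subseteq L^{A\times\omega}$ with $\lambda(K)>0$ contains a block.*

*Proof.* For $d\in A\times\omega$, let $T_d$ add $1$ modulo $L$ at the place $d$. Put $K^d=\bigcap_{i<L}T_d^i[K]$. If $C$ is a clopen set that does not depend on the place $d$, then
$$\lambda(K^d)\ge\lambda(K)-2L\,\lambda(K\triangle C).$$
Approximating $K$ by a clopen set, we see that $\lambda(K^d)>0$ for all but finitely many $d$.

We can therefore choose distinct $d_0,d_1,\dots$, infinitely many in each $\{\xi\}\times\omega$, so that the closed sets $K_0=K$ and $K_{n+1}=(K_n)^{d_n}$ all have positive measure. Since the maps $T_d$ commute, $K_n$ is invariant under $T_{d_i}$ for every $i<n$.

The set $\bigcap_nK_n$ is nonempty by compactness. It is closed and invariant under finite changes on $\{d_n:n<\omega\}$, so it is invariant under arbitrary changes there. Hence it contains a block. ∎

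**Proposition 3.2.** *Let $b$ be bounded and let $\mathbb P$ be as in (P) or (I). For every $p\in\mathbb P$ and every name $\dot z$ for an element of $2^\omega$, there is a Borel probability $\Lambda$ on $2^\omega$ with this property: whenever $K$ is closed and $\Lambda(K)>0$, some extension of $p$ forces $\dot z\in K$.*

*Proof.* Apply Lemma 2.2, letting each $u_{n,\sigma}$ decide $\dot z(n)$. Let $q$ be the resulting condition and $A=\bigcup_nE_n$. Define a continuous map $F:L^{A\times\omega}\to2^\omega$ by
$$q*(y\restriction D_n)\Vdash\dot z(n)=F(y)(n).$$
Let $\Lambda$ be the image of $\lambda$ under $F$.

Suppose that $K$ is closed and $\Lambda(K)>0$. By Lemma 3.1 there is a block $[r]\subseteq F^{-1}[K]$. We claim that $q*r\Vdash\dot z\in K$.

Let $q'\le q*r$ and $n<\omega$. Apply Observation 2.1 to $q'\le q$ and $D_n\setminus\operatorname{dom}r$. This gives $q''\le q'$ and $y\in[r]$ with $q''\le q*(y\restriction D_n)$. Since the sets $D_i$ increase, $q''$ forces $\dot z\restriction n=F(y)\restriction n$, and $F(y)\in K$.

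Thus $q*r$ forces that every initial segment of $\dot z$ extends to a point of $K$. As $K$ is closed, the claim follows. ∎

## 4. Proof of Theorem 1

An *averaging sequence* is a sequence $\nu=(\nu_n)$ of finitely supported probabilities on $\omega$ with $\max\operatorname{supp}\nu_n<\min\operatorname{supp}\nu_{n+1}$. Define the Borel set
$$\operatorname{Conv}(\nu)=\{A\subseteq\omega:\lim_n\nu_n(A)\text{ exists}\}.$$

Write $\nu'\preceq\nu$ if all but finitely many terms of $\nu'$ are convex combinations of terms of $\nu$. The indices used in these combinations tend to infinity, because the supports do. It follows that $\preceq$ is transitive. It also follows that $\nu'\preceq\nu$ implies $\operatorname{Conv}(\nu)\subseteq\operatorname{Conv}(\nu')$, with the same limits.

A *complete tower* is a $\preceq$-decreasing sequence $\langle\nu^\alpha:\alpha<\omega_1\rangle$ of averaging sequences such that every Borel probability on $2^\omega$ gives measure one to some $\operatorname{Conv}(\nu^\alpha)$.

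The next lemma is Mokobodzki's construction [Mey].

**Lemma 4.1.** *CH implies that there is a complete tower.*

*Proof.* Let $\nu$ be an averaging sequence and $\rho$ a Borel probability on $2^\omega$. The functions $A\mapsto\nu_n(A)$ are bounded in $L^2(\rho)$, so a subsequence converges weakly to some $f$. By Mazur's theorem, there are convex combinations $\nu'_n$ of successive finite segments of this subsequence with $\|\nu'_n-f\|_2<2^{-n}$. Then $\nu'\preceq\nu$ and $\rho(\operatorname{Conv}(\nu'))=1$.

Every sequence $\nu^0\succeq\nu^1\succeq\cdots$ has a lower bound $\nu'$. To see this, choose as $\nu'_n$ a term of $\nu^n$ that lies beyond $\nu'_{n-1}$ and is a convex combination of terms of $\nu^i$ for each $i\le n$.

Under CH there are $\aleph_1$ Borel probabilities on $2^\omega$. Treat them one at a time in a recursion of length $\omega_1$. ∎

**Lemma 4.2.** *If there is a complete tower, there is a P-measure that is a medial limit.*

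*Proof.* Applying completeness to point masses shows that every $A\subseteq\omega$ lies in some $\operatorname{Conv}(\nu^\alpha)$. Put $\mu(A)=\lim_n\nu^\alpha_n(A)$. This does not depend on $\alpha$, and $\mu$ is a measure. It is Borel on each $\operatorname{Conv}(\nu^\alpha)$, so it is universally measurable.

Let $A_0\supseteq A_1\supseteq\cdots$. Choose one $\alpha<\omega_1$ such that all $A_k$ lie in $\operatorname{Conv}(\nu^\alpha)$, and write $\nu=\nu^\alpha$. Choose $n_0<n_1<\cdots$ with $|\nu_n(A_k)-\mu(A_k)|<2^{-k}$ for all $n\ge n_k$. Set
$$Z=\bigcup_k\ \bigcup_{n_k\le n<n_{k+1}}(A_k\cap\operatorname{supp}\nu_n).$$
Then $Z\subseteq^*A_k$ for every $k$. The supports are disjoint, so $\nu_n(Z)=\nu_n(A_k)$ when $n_k\le n<n_{k+1}$. Hence $\mu(Z)=\lim_k\mu(A_k)$. ∎

**Lemma 4.3.** *If $b$ is bounded, every complete tower in $V$ remains a complete tower in every $b$-extension.*

*Proof.* The relation $\preceq$ is absolute and $\omega_1$ is preserved, so only completeness needs proof.

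In $V$, fix a continuous surjection $z\mapsto\rho_z$ from $2^\omega$ onto the compact metrizable space of Borel probabilities on $2^\omega$. By Shoenfield absoluteness it remains surjective in the extension. Let $p$ be a condition and $\dot z$ a name for an element of $2^\omega$. It suffices to find $q\le p$ and $\alpha<\omega_1$ with
$$q\Vdash\rho_{\dot z}(\operatorname{Conv}(\nu^\alpha))=1.$$

Let $H_\alpha=\{z:\rho_z(\operatorname{Conv}(\nu^\alpha))=1\}$. By Egorov's theorem and the Borel–Cantelli lemma, $z\in H_\alpha$ if and only if
$$\forall j\ \exists n\ \forall n'\ge n\quad
\rho_z\Big\{A:\max_{n\le i,i'\le n'}|\nu^\alpha_i(A)-\nu^\alpha_{i'}(A)|\le2^{-j}\Big\}\ge1-2^{-j}.$$
The sets being measured here are clopen. So $H_\alpha$ is Borel, with the same code in $V$ and in the extension.

Take $\Lambda$ from Proposition 3.2 for $p$ and $\dot z$. In $V$, form the Borel probability
$$\bar\rho(B)=\int\rho_z(B)\,d\Lambda(z).$$
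There is $\alpha$ with $\bar\rho(\operatorname{Conv}(\nu^\alpha))=1$, and then $\Lambda(H_\alpha)=1$. Choose a closed $K\subseteq H_\alpha$ with $\Lambda(K)>0$, and a condition $q\le p$ forcing $\dot z\in K$.

The inclusion $K\subseteq H_\alpha$ is a $\mathbf\Pi^1_1$ statement, so it persists in the extension. Thus $q\Vdash\dot z\in H_\alpha$. ∎

To prove Theorem 1, apply Lemma 4.1 in $V$, then Lemma 4.3, and finally Lemma 4.2 in the extension. ∎

## 5. Proof of Theorem 2

From now on $b$ is unbounded.

### The generic function

Fix a countable group $\Gamma$ of homeomorphisms of $2^\omega$ with the following property: for all clopen $C\ne2^\omega$ and $D\ne\emptyset$, some $\gamma\in\Gamma$ satisfies $\gamma[C]\subseteq D$. Such a group exists because there are countably many clopen sets and all nonempty ones are homeomorphic.

Choose finite symmetric sets $\{e\}=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ with union $\Gamma$ such that, for $i\ge1$,
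$$\text{every product of at most }i\text{ elements of }\Gamma_{i-1}\text{ lies in }\Gamma_i.\tag{2}$$
Since $b$ is unbounded, there are $k_0<k_1<\cdots$ and surjections $\pi_i:b(k_i)\to\Gamma_i$. Let $s_*\in\mathbb S_b$ leave the positions $k_i$ free and take the value $0$ elsewhere.

For $x\in\prod_kb(k)$ define
$$g^x_i=\pi_i(x(k_i)),\qquad\varphi_x(m)=g^x_0g^x_1\cdots g^x_{m-1}(\bar0),$$
where $\bar0\in2^\omega$ is the zero sequence. Products are compositions, so factors with smaller indices are applied later.

**Lemma 5.1.** *Let $s\le s_*$, let $N\subseteq2^\omega$ be closed and nowhere dense, and let $M\ge2$ be an integer. There are pairwise disjoint sets $U_a\subseteq\omega$ $(a<M)$, pairwise disjoint sets $W_c\subseteq\omega$ $(c<M)$, and conditions $s_{a,c}\le s$ such that*
$$\varphi_x^{-1}[N]\subseteq^*U_a\cup W_c$$
*for every $x\supseteq s_{a,c}$, in any extension of the universe.*

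*Proof.* Let $I=\{i:k_i\text{ is free in }s\}$, an infinite set. For $m>\min I$, let $i(m)$ be the largest element of $I$ below $m$. The point
$$\psi(m)=g^x_{i(m)+1}\cdots g^x_{m-1}(\bar0)$$
is the same for all $x\supseteq s$. For such $x$,
$$\varphi_x(m)=g^x_0\cdots g^x_{i(m)}(\psi(m)).\tag{3}$$
Partition $2^\omega$ into nonempty clopen sets $C_a$ $(a<M)$, and put
$$U_a=\{m>\min I:\psi(m)\in C_a\}.$$

For each $l$, the set $\Delta_l=\Gamma_0\Gamma_1\cdots\Gamma_l$ is finite. So $\bigcup_{h\in\Delta_l}h^{-1}[N]$ is nowhere dense and misses some nonempty clopen set. Choose $\gamma_{l,a}\in\Gamma$ mapping $2^\omega\setminus C_a$ into that clopen set. Then
$$h\gamma_{l,a}(z)\notin N\qquad\text{for all }h\in\Delta_l\text{ and }z\notin C_a.\tag{4}$$

Choose $l_0<l_1<\cdots$ in $I$, with $l_0=\min I$, such that $\gamma_{l_j,a}\in\Gamma_{l_{j+1}-1}$ for all $j$ and all $a<M$. Put
$$W_c=\bigcup\{(l_j,l_{j+1}]:j\equiv c\pmod M\}.$$

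Fix $a,c<M$. All congruences below are modulo $M$. The condition $s_{a,c}$ will leave free exactly the positions $k_{l_j}$ with $j\equiv c$. We fill the other positions $k_i$, $i\in I$, by recursion on $i$. Let $j$ satisfy $l_j\le i<l_{j+1}$.

- If $j<c$ or $j\equiv c$, use the value $0$.
- Otherwise let $j'<j$ be largest with $j'\equiv c$, and put $l=l_{j'}$. All positions $k_{i'}$ with $l<i'<i$ are already filled, so the product $w=g^x_{l+1}\cdots g^x_{i-1}$ is determined. Since $i\ge l_{j'+1}$, we have $\gamma_{l,a}\in\Gamma_{i-1}$. By (2), $w^{-1}\gamma_{l,a}\in\Gamma_i$. Fill the position $k_i$ so that $g^x_i=w^{-1}\gamma_{l,a}$.

In the second case, every $x\supseteq s_{a,c}$ satisfies
$$g^x_0\cdots g^x_i=h\gamma_{l,a},\qquad\text{where }h=g^x_0\cdots g^x_l\in\Delta_l.\tag{5}$$

Now suppose that $m>l_c$ and $m\notin U_a\cup W_c$. Then $m\in(l_j,l_{j+1}]$ for some $j>c$ with $j\not\equiv c$. We have $l_j\le i(m)<l_{j+1}$, so $i(m)$ falls under the second case. Also $\psi(m)\notin C_a$. By (3), (5) and (4), $\varphi_x(m)\notin N$.

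For each $m$ this computation involves only finitely many values of $x$, so it is valid in any extension. ∎

The lemma will be used together with the following remark. For any measure $\mu$, in any extension, disjointness gives $a,c<M$ with
$$\mu(U_a\cup W_c)\le2/M.\tag{6}$$

### Proof of $(*)$ for the product

Suppose that $p$ forces $\dot\mu$ to be a counterexample to $(*)$. Take $\aleph_2$ coordinates $\alpha$ outside the support of $p$. For each of them, Lemma 2.3 gives a condition $p_\alpha\le p$ with $p_\alpha(\alpha)\le s_*$, a closed nowhere dense set $N_\alpha$ coded in $V$, and an integer $M_\alpha\ge2$ such that
$$p_\alpha\Vdash\dot\mu\big(\varphi_{x_\alpha}^{-1}[N_\alpha]\big)>2/M_\alpha.$$

By CH and the $\Delta$-system lemma, we may pass to $\aleph_2$ indices for which:

- the triple $(p_\alpha(\alpha),N_\alpha,M_\alpha)$ has a constant value $(s,N,M)$;
- the sets $\operatorname{supp}(p_\alpha)\cup\{\alpha\}$ form a $\Delta$-system whose root contains none of the indices $\alpha$;
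- the conditions $p_\alpha$ agree on the root.

Apply Lemma 5.1 to $(s,N,M)$. Choose distinct indices $\alpha(a,c)$ for $a,c<M$. Take the union of the conditions $p_{\alpha(a,c)}$, and strengthen its coordinate $\alpha(a,c)$ from $s$ to $s_{a,c}$ for each pair $(a,c)$.

The resulting condition forces $\dot\mu(U_a\cup W_c)>2/M$ for all $a,c<M$. This contradicts (6). ∎

### Proof of $(*)$ for the iteration

Let $p$ force that $\dot\mu$ is a measure. We begin with the standard reflection argument.

For $\alpha<\omega_2$, fix $\mathbb P_\alpha$-names $\dot A^\alpha_\eta$ $(\eta<\omega_1)$ listing the subsets of $\omega$ in $V[G_\alpha]$. For each $\eta$ and each rational $t$, fix a maximal antichain below $p$ deciding whether $\dot\mu(\dot A^\alpha_\eta)>t$. By the $\aleph_2$-c.c., all the antichains belonging to $\alpha$ lie in $\mathbb P_{f(\alpha)}$ for some $f(\alpha)<\omega_2$.

Choose $\delta<\omega_2$ of cofinality $\omega_1$ that is closed under $f$ and lies above the support of $p$. Every real of $V[G_\delta]$ appears at an earlier stage. So $p$ forces that $\mu\restriction V[G_\delta]$ belongs to $V[G_\delta]$.

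Fix $j\in J$, extend $p$ by putting $s_*$ at the coordinate $(\delta,j)$, and let $G$ be generic containing this condition. Then $x=x_{(\delta,j)}$ is $\mathbb S_b$-generic over $V[G_\delta]$ and extends $s_*$.

Let $N$ be a closed nowhere dense set coded in $V$, and let $M\ge2$. Work in $V[G_\delta]$, and consider the conditions $s'\le s_*$ for which there is $Y\subseteq\omega$ with
$$\mu(Y)\le2/M\quad\text{and}\quad s'\Vdash\varphi_{\dot x}^{-1}[N]\subseteq^*Y.$$
This set of conditions belongs to $V[G_\delta]$. It is dense below $s_*$ by Lemma 5.1 and (6). Hence $\mu(\varphi_x^{-1}[N])\le2/M$ in $V[G]$.

Since $M$ was arbitrary, $\mu(\varphi_x^{-1}[N])=0$. By Lemma 2.3, the same holds for every nowhere dense set in $V[G]$. ∎

### Consequences of $(*)$

Applied to two-valued measures, $(*)$ says that there are no nowhere dense ultrafilters. The following ZFC lemma completes the proof of Theorem 2.

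**Lemma 5.2.** *Suppose that $\mu$ is a measure, $\varphi:\omega\to2^\omega$, and $\mu(\varphi^{-1}[N])=0$ for every nowhere dense $N$. Then $\mu$ is neither a P-measure nor a medial limit.*

*Proof.* The function $C\mapsto\mu(\varphi^{-1}[C])$ on clopen sets extends to a Borel probability $\rho$ on $2^\omega$. There is a closed nowhere dense $F$ with $\rho(F)>0$. Indeed, take an atom if there is one, and otherwise remove small neighborhoods of the points of a countable dense set.

Write $F=\bigcap_kC_k$ with $C_k$ clopen and decreasing, and put $A_k=\varphi^{-1}[C_k]$. Then $\inf_k\mu(A_k)=\rho(F)>0$. If $Z\subseteq^*A_k$ for all $k$, then all accumulation points of $\varphi[Z]$ lie in $F$. So $\varphi[Z]$ is nowhere dense, and $\mu(Z)=0$. Thus $\mu$ is not a P-measure.

For the second assertion we use the main theorem of Dougherty and Foreman [DF]:

> If the free group of rank six acts freely by homeomorphisms on a Polish space, there are pairwise disjoint open sets $R_1,\dots,R_6$ and group elements $\gamma_1,\dots,\gamma_6$ such that both $\bigcup_{i\le3}\gamma_iR_i$ and $\bigcup_{i>3}\gamma_iR_i$ are dense.

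Let $H$ be the profinite completion of this free group. The free group embeds in $H$ and acts freely on it by left translation. As $H$ is homeomorphic to $2^\omega$, we may regard $\varphi$ as a map into $H$.

Suppose that $\mu$ is universally measurable. For open $O\subseteq H$, the map $t\mapsto\varphi^{-1}[tO]$ from $H$ to $2^\omega$ is Borel. We can therefore integrate against Haar probability and define
$$\theta(O)=\int_H\mu(\varphi^{-1}[tO])\,dt.$$
The function $\theta$ is finitely subadditive, additive on disjoint open sets, and at most $1$. It equals $1$ on every dense open set, by the hypothesis on $\varphi$. Right invariance of Haar measure gives $\theta(\gamma O)=\theta(O)$ for all $\gamma\in H$. Hence
$$2\le\sum_{i=1}^6\theta(\gamma_iR_i)=\sum_{i=1}^6\theta(R_i)\le1,$$
a contradiction. ∎
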